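\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,dx}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Comparing nonlocal and local eigenvalues]{Sharp comparison of nonlocal and local eigenvalues in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denote by $\lambda_{s,n}(\Omega)$ and $\lambda_n(\Omega)$ the Dirichlet eigenvalues of the fractional Laplacian $(-\Delta)^s$, $0<s<1$, and of the Laplacian. We show that $\lambda_{s,n}(\Omega)>c_s\lambda_n(\Omega)^s$ for every bounded convex set $\Omega\subset\R^N$, $N\ge2$, and every index $n$, where $c_s$ is the value of $\lambda_{s,1}/\lambda_1^s$ on an interval. The constant is optimal for each $s$, $N$ and $n$. This gives the sharp form of an inequality of Chen and Song (J. Funct. Anal. 2005). More generally, slabs are extremal for every complete Bernstein function of the Laplacian, and the best constant valid for the whole class is $0.5786\ldots$ The proof converts the nonlocal problem into a local system and applies a matrix-valued vector field depending on the distance from the boundary. The signs it requires come from a power series with positive coefficients.
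\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a bounded open set $\Omega\subset\R^N$, we extend the functions of $L^2(\Omega)$ by zero. A \emph{complete Bernstein function} is a function of the form
\begin{equation}\label{eq:cbf}
\phi(t)=a_0+a_1t+\int_{(0,\infty)}\frac{t}{t+\tau}\,\sigma(d\tau),\qquad t\ge0,
\end{equation}
where $a_0,a_1\ge0$ and $\sigma$ is a nonnegative measure with $\int(1+\tau)^{-1}\sigma(d\tau)<\infty$; see \cite{SSV12}. Examples are $t^s$ with $0<s<1$, $\sqrt{t+1}-1$, $\log(1+t)$ and $t+t^s$. We set
\begin{equation}\label{eq:minmax}
\E_\phi(f)=\int_{\R^N}\phi(|\xi|^2)|\hat f(\xi)|^2\,d\xi,\qquad
\lambda_n^\phi(\Omega)=\inf_{\substack{X\subset L^2(\Omega)\\ \dim X=n}}\ \sup_{f\in X\setminus\{0\}}\frac{\E_\phi(f)}{\|f\|^2},
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm and $\hat f$ is the unitary Fourier transform. When $\phi$ is unbounded, the numbers $\lambda^\phi_n(\Omega)$ are the eigenvalues of $\phi(-\Delta)$ with the condition $f=0$ outside $\Omega$. We write $\lambda_{s,n}$ when $\phi(t)=t^s$, and $\lambda_n$ when $\phi(t)=t$.

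The ratio $\lambda_{s,n}/\lambda_n^s$ is invariant under dilations, and we look for its infimum among convex sets. The answer is the one-dimensional constant
\[
c_s=\frac{\lambda_{s,1}(0,1)}{\pi^{2s}}.
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<s<1$ and $n\ge1$. Every bounded convex open set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{eq:main}
\lambda_{s,n}(\Omega)>c_s\,\lambda_n(\Omega)^s.
\end{equation}
The constant cannot be increased for any $N$, $s$ or $n$: along the slabs $\Omega_\ell=(0,1)\times(0,\ell)^{N-1}$,
\[
\lim_{\ell\to\infty}\frac{\lambda_{s,n}(\Omega_\ell)}{\lambda_n(\Omega_\ell)^s}=c_s.
\]
\end{theorem}

For instance, $\lambda_{1/2,1}(-1,1)=1.15777\ldots$ by \cite{KKMS10}, so $c_{1/2}=0.7370\ldots$

Theorem \ref{thm:main} is a special case of a result which does not need homogeneity. To each $\phi$ we associate the function
\begin{equation}\label{eq:Phi}
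\Phi(\lambda)=\lambda_1^\phi\big(0,\pi/\sqrt\lambda\,\big),\qquad\lambda>0.
\end{equation}
It is the first nonlocal eigenvalue of the interval whose first local eigenvalue is $\lambda$.

\begin{theorem}\label{thm:general}
Let $\phi$ be a complete Bernstein function which is not affine, and let $N\ge2$, $n\ge1$. Every bounded convex open set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{eq:general}
\lambda_n^\phi(\Omega)>\Phi\big(\lambda_n(\Omega)\big).
\end{equation}
For each $\lambda>0$, the infimum of $\lambda^\phi_n$ among bounded convex sets with $\lambda_n=\lambda$ equals $\Phi(\lambda)$. Moreover,
\begin{equation}\label{eq:universal}
\lambda_n^\phi(\Omega)>c_*\,\phi\big(\lambda_n(\Omega)\big),\qquad
c_*=1-\max_{0\le\kappa\le1}(1-\kappa^2)\sin^2\frac{\pi\kappa}2=0.5786\ldots,
\end{equation}
and no larger constant works for all $\phi$.
\end{theorem}

We now compare these statements with what is known.

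\subsection*{The class of all open sets}
No convexity is needed for the upper bound
\begin{equation}\label{eq:upper}
\lambda^\phi_n(\Omega)\le\phi\big(\lambda_n(\Omega)\big).
\end{equation}
It is due to Chen and Song \cite{CS05}, after special cases in \cite{BK04,DB04}; other proofs are in \cite{FG16,MN14}. For powers, the map $s\mapsto\lambda_{s,n}(\Omega)^{1/s}$ is strictly increasing \cite{KLS19}, and Weyl's law shows that the constant $1$ in \eqref{eq:upper} is approached as $n\to\infty$. In the opposite direction, Kwa\'snicki and Wszo{\l}a \cite{KW26} recently proved that on Lipschitz domains $\lambda_n^\phi$ is at least $\phi$ of the $n$-th Neumann eigenvalue. This is precise for large $n$ on a fixed domain, but it gives no uniform lower bound for $\lambda_{s,n}/\lambda_n^s$.

\subsection*{The class of convex sets}
For convex $\Omega$, Chen and Song \cite{CS05} complemented \eqref{eq:upper} with
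\begin{equation}\label{eq:CS}
\lambda_n^\phi(\Omega)\ge\tfrac12\,\phi\big(\lambda_n(\Omega)\big);
\end{equation}
see also the survey \cite[Section 2.3]{Fr18}. We know of no exponent $s$ for which the optimal constant had been found, even for $n=1$ and $N=2$. Theorems \ref{thm:main} and \ref{thm:general} give the optimal version of \eqref{eq:CS} for each single $\phi$, and also for the class as a whole.

A sharp bound was available for the first eigenvalue in terms of the inradius $\rho=\rho(\Omega)$. The Hersch--Protter inequality \cite{H60,Pr81} states that
\begin{equation}\label{eq:hersch}
\lambda_1(\Omega)>\frac{\pi^2}{4\rho^2}
\end{equation}
for bounded convex sets in dimension $N\ge2$. Its fractional counterpart
\begin{equation}\label{eq:BLM}
\lambda_{s,1}(\Omega)\ge\lambda_{s,1}(-\rho,\rho)
\end{equation}
was obtained in \cite{BLM01,MH02} from inequalities for multiple integrals. In view of \eqref{eq:hersch}, inequality \eqref{eq:main} is stronger than \eqref{eq:BLM}. On the $N$-dimensional cube it gains a factor $N^s$.

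Our starting point is a recent theorem of Della Pietra \cite{DP26} on the $p$-Laplacian. He proved that, among convex sets, slabs are extremal for the scale invariant ratio of the first eigenvalues with two different exponents $p$. His argument turns one eigenfunction into a vector field for the other problem, by matching one-dimensional profiles. It relies on the convexity of the level sets of the first eigenfunction. Here it is the order of the operator that varies, one of the two problems is nonlocal, and the whole spectrum is covered.

\subsection*{Idea of the proof of \eqref{eq:general}}
By approximation, we may take the measure $\sigma$ in \eqref{eq:cbf} to have $M$ atoms. The resolvents of $-\Delta$ then associate to each $f\in L^2(\Omega)$ a function $g:\R^N\to\R^M$, and $\E_\phi(f)$ is controlled from below by a local energy of $g$. We multiply $g$ by a vector $\alpha$ which depends on the distance from $\partial\Omega$ and vanishes on $\partial\Omega$. For $w=\alpha\cdot g$ we prove that
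\[
\E_\phi(f)-\Phi(\lambda)\|f\|^2\ge\int_\Omega\big(|\nabla w|^2-\lambda w^2\big)\dd.
\]
Since $f\mapsto w$ is linear, this compares all the eigenvalues.

The inequality is obtained by adding a divergence, as in the vector field method of Protter and Hersch \cite{H60} used in \cite{DP26}. The field is now matrix-valued, as in Picone's identity for systems \cite{Re80}. Convexity enters through the sign of the Laplacian of the distance function, a familiar device in Hardy inequalities \cite{BFT04}. The passage to a local system is a finite-dimensional version of the extension technique \cite{CaSi07,KM18}.

What is new is the choice of $\alpha$ and of a rank-one field, together with Lemma \ref{lem:series}. That lemma expands the squared length of the one-dimensional solution in powers of $\sin^2\theta$ and determines the signs of all the coefficients. No formula for the nonlocal eigenfunction of the interval is needed.

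\subsection*{Plan of the paper}
Section \ref{sec:1d} analyses the problem on an interval, and Section \ref{sec:mult} builds the multiplier $\alpha$ and the field from it. The integration over a convex set is carried out in Section \ref{sec:field}. Section \ref{sec:proof} establishes \eqref{eq:general}. Optimality and applications are treated in Section \ref{sec:sharp}, and open problems in Section \ref{sec:further}.

\section{The one-dimensional problem}\label{sec:1d}

In Sections \ref{sec:1d}--\ref{sec:field} we fix a function
\begin{equation}\label{eq:rational}
\phi(t)=c-\sum_{i=1}^M\frac{b_i^2}{t+\beta_i^2},\qquad b_i>0,\quad\beta_i>0,\quad M\ge1.
\end{equation}
In any dimension,
\[
\E_\phi(f)=c\|f\|^2-\langle f,\K f\rangle,\qquad
\K=\sum_{i=1}^Mb_i^2(\beta_i^2-\Delta)^{-1}.
\]
For a symmetric matrix $C$ we write $C[g]=Cg\cdot g$.

Let $I=(-\pi/2,\pi/2)$. The compression of $\K$ to $L^2(I)$ has the continuous positive kernel $\sum_ib_i^2e^{-\beta_i|\theta-\theta'|}/(2\beta_i)$. Its largest eigenvalue $c-\Phi(1)$ is therefore positive and simple, with a positive even eigenfunction $F$. Multiplying $\phi$ by a positive constant, we assume that
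\begin{equation}\label{eq:normal}
\Phi(1)=c-1.
\end{equation}
Set
\[
b=(b_1,\dots,b_M),\qquad B=\diag(\beta_1,\dots,\beta_M),\qquad A=B^2-b\otimes b,
\]
and define $W:\R\to\R^M$ by $W_i=b_i(\beta_i^2-\partial_\theta^2)^{-1}F$. The function $W$ is even and of class $C^1$, its components are positive, and $b\cdot W=F$ in $I$. Hence
\begin{equation}\label{eq:ode}
W'(0)=0,\qquad W''=AW\ \text{ in }[0,\pi/2),\qquad W'=-BW\ \text{ in }[\pi/2,\infty).
\end{equation}

\begin{lemma}\label{lem:spectrum}
The matrix $A$ has a simple negative eigenvalue $-\kappa^2$, and all its other eigenvalues are positive. Moreover,
\[
0<\kappa<1,\qquad\phi(\kappa^2)=\Phi(1).
\]
\end{lemma}

\begin{proof}
Since $A$ is positive definite on $b^\perp$, it has at most one nonpositive eigenvalue, counted with multiplicity. By \eqref{eq:ode},
\[
\int_0^{\pi/2}\big(|W'|^2+A[W]\big)\,d\theta=-B[W(\pi/2)]<0,
\]
so there is a negative eigenvalue $-\kappa^2$, with $\kappa>0$. Its eigenvector $e$ solves $(B^2+\kappa^2)e=(b\cdot e)b$. We may thus take $e=(B^2+\kappa^2)^{-1}b$, and then $b\cdot e=1$. This last identity says that $\phi(\kappa^2)=c-1$.

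The components of $e$ are positive, so $e\cdot W>0$ on $[0,\pi/2]$. As $e\cdot W$ is a multiple of $\cos\kappa\theta$ there, we get $\kappa<1$.
\end{proof}

For $\theta\ge0$ we introduce
\[
G(\theta)=|W(0)|^2-|W(\theta)|^2,\qquad P=\tfrac12G'=-W\cdot W',\qquad\delta=\tfrac14\kappa^2(1-\kappa^2).
\]
Notice that $P=B[W]>0$ on $[\pi/2,\infty)$. The next lemma is the central point of the paper.

\begin{lemma}\label{lem:series}
There are numbers $\gamma_k>0$ such that
\begin{equation}\label{eq:series}
G(\theta)=\sum_{k=1}^\infty\gamma_k\sin^{2k}\theta,\qquad0\le\theta<\pi/2.
\end{equation}
Furthermore, $|AW(0)|^2\le(1-\delta)\gamma_1$.
\end{lemma}

\begin{proof}
Let $-\kappa^2,\omega_1^2,\dots,\omega_{M-1}^2$ be the eigenvalues of $A$. Let $y_0,\dots,y_{M-1}$ be the coordinates of $W(0)$ in a corresponding orthonormal basis. Put $m_0=\kappa^2y_0^2$ and $m_i=\omega_i^2y_i^2$ for $i\ge1$. Solving \eqref{eq:ode}, we find
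\begin{equation}\label{eq:G}
G(\theta)=m_0\frac{\sin^2\kappa\theta}{\kappa^2}-\sum_{i\ge1}m_i\frac{\sinh^2\omega_i\theta}{\omega_i^2},\qquad0\le\theta\le\pi/2.
\end{equation}
For complex $z$ and $|\theta|<\pi/2$ one has $\cos2z\theta={}_2F_1(-z,z;\frac12;\sin^2\theta)$; see \cite[Eq.~15.4.12]{DLMF}. Equivalently,
\[
\frac{\sin^2z\theta}{z^2}=\sum_{k=1}^\infty C_k\,\Pi_k(-z^2)\sin^{2k}\theta,
\]
where
\[
C_k=\frac{2^{2k-1}((k-1)!)^2}{(2k)!},\qquad\Pi_k(a)=\prod_{j=1}^{k-1}\Big(1+\frac a{j^2}\Big).
\]
Thus \eqref{eq:series} holds with $\gamma_k=C_kD_k$ and
\[
D_k=m_0\,\Pi_k(-\kappa^2)-\sum_{i\ge1}m_i\,\Pi_k(\omega_i^2).
\]
Because $\kappa<1$, the sequence $\Pi_k(-\kappa^2)$ decreases, while each $\Pi_k(\omega_i^2)$ increases. So $D_k$ is nonincreasing. Euler's product for the sine and \eqref{eq:G} give
\[
\lim_{k\to\infty}D_k=m_0\frac{\sin\pi\kappa}{\pi\kappa}-\sum_{i\ge1}m_i\frac{\sinh\pi\omega_i}{\pi\omega_i}
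=\frac{G'(\pi/2)}\pi=\frac2\pi P(\pi/2)>0.
\]
Hence every $D_k$ is positive.

Finally, $\gamma_1=D_1\le m_0$, and $|AW(0)|^2=m_0\kappa^2+\sum_im_i\omega_i^2=D_1-D_2$. The last assertion follows from
\[
D_2>D_2-D_3\ge m_0\big(\Pi_2(-\kappa^2)-\Pi_3(-\kappa^2)\big)=m_0\delta\ge\delta\gamma_1.\qedhere
\]
\end{proof}

From now on we multiply $F$, and hence $W$, by a positive constant so that $\gamma_1=1$.

\begin{lemma}\label{lem:ineq}
For $0<\theta<\pi/2$ we have $G>0$ and
\begin{equation}\label{eq:two}
P\ge\sin\theta\cos\theta,\qquad\cos^2\theta\,\Big(\frac{P^2}G-P'\Big)\le P^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $G(\theta)=\mathcal G(r)$, with $r=\sin\theta$ and $\mathcal G(r)=\sum_k\gamma_kr^{2k}>0$. Then $P=\frac12\mathcal G'\cos\theta$ and $\frac12\mathcal G'\ge r$, which gives the first inequality. By the Cauchy--Schwarz inequality and $k\le2k-1$,
\[
(\mathcal G')^2\le\mathcal G\sum_{k\ge1}4k^2\gamma_kr^{2k-2}\le2\,\mathcal G\,\mathcal G''.
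\]
It follows that
\[
\frac{P^2}G-P'=\frac{r\mathcal G'}2+\cos^2\theta\,\frac{(\mathcal G')^2-2\mathcal G\mathcal G''}{4\mathcal G}
\le\frac{r\mathcal G'}2\le\frac{(\mathcal G')^2}4=\frac{P^2}{\cos^2\theta}.\qedhere
\]
\end{proof}

\section{The multiplier and the matrix field}\label{sec:mult}

Since $P>0$ on $(0,\infty)$, we can set
\[
T=-\frac{W'}P,\qquad\text{so that}\quad T\cdot W=1.
\]
Near the origin $W$ is analytic, $W'=\theta AW(0)+O(\theta^3)$ and $P=\theta+O(\theta^3)$. Thus $T$ is smooth on $[0,\pi/2]$, with $T(0)=-AW(0)$.

We define a vector $\alpha(\theta)$ and symmetric matrices $S(\theta)$, $\A(\theta)$ for all $\theta\in\R$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\alpha&S&\A\\ \hline
\theta\le0&T(0)&0&A\\
0<\theta<\pi/2&\cos\theta\;T&(P-\sin\theta\cos\theta)\,T\otimes T&A\\
\theta\ge\pi/2&0&P\,T\otimes T&B^2
\end{array}
\]
Both $\alpha$ and $S$ are continuous. For $\theta\ge\pi/2$, the matrix $S=BW\otimes BW/B[W]$ is a smooth $0$-homogeneous function of $W$, and $|W'|\le\|B\|\,|W|$. Therefore $\alpha$ and $S$ are bounded and Lipschitz on $\R$.

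\begin{lemma}\label{lem:pointwise}
The following properties hold.
\begin{enumerate}
\item $S(\theta)\ge0$ and $|\alpha(\theta)|\le1$ for every $\theta$, and $|\alpha(\theta)|^2\le1-\delta$ for $\theta\le0$.
\item For $\theta\notin\{0,\pi/2\}$ and all $g,p\in\R^M$,
\begin{equation}\label{eq:pointwise}
|p|^2+\A[g]+S'[g]+2Sg\cdot p\ge(\alpha\cdot p+\alpha'\cdot g)^2-(\alpha\cdot g)^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We start with some linear algebra at a fixed $\theta\in(0,\pi/2)$. Let $Z=A^{-1}W'$. Then $(A[Z])'=2W'\cdot W=-G'$ and $Z(0)=0$, so
\[
A[Z]=W'\cdot Z=-G<0.
\]
The hyperplane $(W')^\perp$ is the orthogonal complement of $Z$ for the form $A$. This form has only one negative direction, by Lemma \ref{lem:spectrum}. Consequently
\begin{equation}\label{eq:positive}
A[h]\ge0\qquad\text{whenever }h\cdot W'=0.
\end{equation}
The vector $Y=W-(P/G)Z$ is orthogonal to $W'$, and $A[Y]=A[W]+P^2/G$. Since $P'=-|W'|^2-A[W]$, the second inequality in \eqref{eq:two} becomes
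\begin{equation}\label{eq:mass}
\cos^2\theta\,\big(|W'|^2+A[Y]\big)\le P^2.
\end{equation}

\smallskip\noindent\textit{(1).}
The sign of $S$ is the first inequality in \eqref{eq:two}. On $(0,\pi/2)$, the bound $|\alpha|\le1$ follows from \eqref{eq:mass}, because $A[Y]\ge0$. For $\theta\le0$ we have $|\alpha|^2=|AW(0)|^2\le1-\delta$ by Lemma \ref{lem:series}.

\smallskip\noindent\textit{(2).}
For $0<\theta<\pi/2$, apply \eqref{eq:positive} to $h=g+G^{-1}(W'\cdot g)Z$. This gives
\[
A[g]\ge-\frac{(W'\cdot g)^2}G.
\]
As $\theta\to0$ we have $G\sim\theta^2$, and we obtain $A[g]\ge-(T(0)\cdot g)^2$. This is \eqref{eq:pointwise} for $\theta<0$.

Now let $\theta>0$, $\theta\ne\pi/2$. Here $W''=\A W$ and $P'=-|W'|^2-\A[W]$. Put
\[
v=T\cdot g,\qquad\dot v=T\cdot p+T'\cdot g,\qquad h=g-vW,\qquad q=p-vW'.
\]
Then $h\cdot W'=0$. Differentiating $PT=-W'$, we get $P'v+P\dot v=-\A W\cdot g-W'\cdot p$, that is,
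\begin{equation}\label{eq:vdot}
P\dot v=-\A W\cdot h-W'\cdot q.
\end{equation}
Inserting $g=h+vW$ and $p=q+vW'$ in $|p|^2+\A[g]$ and using \eqref{eq:vdot}, we arrive at
\begin{equation}\label{eq:picone}
|p|^2+\A[g]+P'v^2+2Pv\dot v=|q|^2+\A[h].
\end{equation}
If $\theta>\pi/2$, the left-hand sides of \eqref{eq:picone} and \eqref{eq:pointwise} coincide. Since $\A=B^2\ge0$ and $\alpha=0$ there, \eqref{eq:pointwise} holds.

If $0<\theta<\pi/2$, the right-hand side of \eqref{eq:pointwise} equals
\[
(\dot v\cos\theta-v\sin\theta)^2-v^2\cos^2\theta
=\dot v^2\cos^2\theta-(\sin\theta\cos\theta)'v^2-2\sin\theta\cos\theta\;v\dot v.
\]
By \eqref{eq:picone} and the definition of $S$, it remains to check that
\begin{equation}\label{eq:goal}
|q|^2+A[h]\ge\dot v^2\cos^2\theta.
\end{equation}
We have $AW\cdot h=AY\cdot h$, since $AZ=W'$ is orthogonal to $h$. Both $Y$ and $h$ lie in $(W')^\perp$, where $A$ is nonnegative. So \eqref{eq:vdot} and the Cauchy--Schwarz inequality yield
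\[
P^2\dot v^2\le\big(A[Y]+|W'|^2\big)\big(A[h]+|q|^2\big).
\]
Together with \eqref{eq:mass}, this proves \eqref{eq:goal}.
\end{proof}

\section{A vector field lower bound}\label{sec:field}

Let $\Omega\subset\R^N$ be a bounded convex open set, and put
\[
\theta(x)=\frac\pi2+\dist(x,\Omega)-\dist(x,\R^N\setminus\Omega).
\]
This is a constant plus the signed distance from the boundary. It is convex on $\R^N$, and $|\nabla\theta|=1$ almost everywhere; in particular its level sets are negligible. Moreover $\Omega=\{\theta<\pi/2\}$. For $k>0$ we write
\[
U_k=\Big\{x\in\Omega:\ \dist(x,\partial\Omega)>\frac\pi{2k}\Big\},
\]
so that $U_1=\{\theta<0\}$.

\begin{lemma}\label{lem:field}
Let $g\in H^1(\R^N;\R^M)$ and $w=\alpha(\theta)\cdot g$. Then $w\in H^1_0(\Omega)$ and
\begin{multline}\label{eq:field}
\int_{\R^N}\big(|\nabla g|^2+|Bg|^2\big)\dd-\int_\Omega(b\cdot g)^2\dd\\
\ge\int_\Omega\big(|\nabla w|^2-w^2\big)\dd+\delta\int_{U_1}|\nabla w|^2\dd.
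\end{multline}
\end{lemma}

\begin{proof}
The function $w$ lies in $H^1(\R^N)$ and vanishes outside the Lipschitz domain $\Omega$, so $w\in H_0^1(\Omega)$. The left-hand side of \eqref{eq:field} is $\int_{\R^N}(|\nabla g|^2+\A(\theta)[g])\dd$.

Let $\nu=\nabla\theta$ and $\zeta=S(\theta)[g]$. Then $\zeta\in W^{1,1}(\R^N)$ and $\zeta\ge0$. By convexity, $\Delta\theta\ge0$ in the sense of distributions. Approximating $\zeta$ in $W^{1,1}$ by nonnegative test functions, we obtain
\begin{equation}\label{eq:div}
\int_{\R^N}\nabla\zeta\cdot\nu\dd\le0.
\end{equation}

At almost every point, split $\nabla g_i=p_i\nu+\nabla_\top g_i$ with $\nabla_\top g_i\perp\nu$. Then
\[
\nabla\zeta\cdot\nu=S'[g]+2Sg\cdot p,\qquad
|\nabla w|^2=(\alpha\cdot p+\alpha'\cdot g)^2+\Big|\sum_i\alpha_i\nabla_\top g_i\Big|^2.
\]
The last term is at most $\sum_i|\nabla_\top g_i|^2$, because $|\alpha|\le1$. Hence \eqref{eq:pointwise} gives
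\[
|\nabla g|^2+\A[g]+\nabla\zeta\cdot\nu\ge|\nabla w|^2-w^2\qquad\text{a.e. in }\R^N.
\]
In $U_1$ we can add $\delta|\nabla w|^2$ to the right-hand side. Indeed, there $\zeta=0$, $A[g]\ge-w^2$, and $\alpha$ is constant, so that $|\nabla w|^2\le(1-\delta)|\nabla g|^2$. Integrating and using \eqref{eq:div}, we get \eqref{eq:field}.
\end{proof}

\section{Proof of the main inequality}\label{sec:proof}

Two preparatory facts allow us to pass from \eqref{eq:rational} to a general $\phi$. The first is the scaling rule
\begin{equation}\label{eq:scaling}
\lambda_n^\phi(\Omega)=\lambda_n^{\phi(k^2\,\cdot)}(k\Omega),\qquad
\Phi(\lambda)=\inf_{\substack{F\in L^2(I)\\ \|F\|=1}}\int_\R\phi(\lambda\xi^2)|\hat F|^2\,d\xi.
\end{equation}
The second is the following lemma.

\begin{lemma}\label{lem:approx}
Let $\phi$ be a complete Bernstein function which is not affine.
\begin{enumerate}
\item There are complete Bernstein functions $\phi_j\le\phi$ of the form \eqref{eq:rational} such that $\phi_j\to\phi$ and $\Phi_j\to\Phi$ pointwise, where $\Phi_j$ corresponds to $\phi_j$ through \eqref{eq:Phi}.
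\item $\Phi$ is continuous and strictly increasing, and $\phi(0)<\Phi(\lambda)<\phi(\lambda)$. The infimum in \eqref{eq:scaling} is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma\ne0$, the function $\phi$ is strictly increasing and strictly concave. Set
\[
\phi_j(t)=a_0+\frac{a_1jt}{t+j}+\sum_{i=1}^{j^2}\sigma\Big(\Big(\frac{i-1}j,\frac ij\Big]\Big)\frac t{t+i/j}.
\]
For large $j$ this has the form \eqref{eq:rational}. Also $\phi_j\le\phi$, and $\phi_j\to\phi$ by dominated convergence.

Fix $\lambda$ and let $L=\liminf_j\Phi_j(\lambda)$, so that $L\le\Phi(\lambda)<\phi(\infty)$. Along a subsequence, choose $F_j\in L^2(I)$ with $\|F_j\|=1$ such that $\int\phi_j(\lambda\xi^2)|\hat F_j|^2\to L$ and $F_j\rightharpoonup F$ weakly. As $I$ is bounded, $\hat F_j\to\hat F$ pointwise and boundedly. We split the integral at $|\xi|=R$ and use that $\phi_j$ is increasing. This gives
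\[
L\ge\int_{-R}^R\phi(\lambda\xi^2)|\hat F|^2\,d\xi+\phi(\lambda R^2)\big(1-\|F\|^2\big).
\]
Let $R\to\infty$. The full integral is at least $\Phi(\lambda)\|F\|^2$, and $L\le\Phi(\lambda)<\phi(\infty)$. Hence $\|F\|=1$, $L=\Phi(\lambda)$, and $F$ is a minimizer. This proves (1) and the attainment.

By \eqref{eq:scaling}, $\Phi$ is an infimum of concave functions, so it is continuous on $(0,\infty)$. Since minimizers exist, $\Phi$ is strictly increasing and larger than $\phi(0)$. Testing with a multiple of $\cos\theta$ and using Jensen's inequality gives $\Phi(\lambda)<\phi(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:main}
Inequality \eqref{eq:general} holds under the assumptions of Theorem \ref{thm:general}.
\end{proposition}

\begin{proof}
The argument has three steps.

\medskip\noindent\textbf{Step 1: rational symbols.}
Let $\phi$ be as in \eqref{eq:rational} and \eqref{eq:normal}. For $f\in L^2(\Omega)$, set $g_i=b_i(\beta_i^2-\Delta)^{-1}f\in H^1(\R^N)$. Then
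\[
\int_{\R^N}\big(|\nabla g|^2+|Bg|^2\big)\dd=\int_\Omega f\,(b\cdot g)\dd=\langle f,\K f\rangle.
\]
Since $(b\cdot g)^2\ge2f\,(b\cdot g)-f^2$, the left-hand side of \eqref{eq:field} is at most
\[
\|f\|^2-\langle f,\K f\rangle=\E_\phi(f)-\Phi(1)\|f\|^2.
\]
The normalization \eqref{eq:normal} is removed by multiplying $w$ by a constant. We may also apply the result to $k\Omega$ and $\phi(k^2\,\cdot)$.

We conclude that, for every $\phi$ of the form \eqref{eq:rational} and every $k>0$, there is a linear map $f\mapsto w$ from $L^2(\Omega)$ to $H^1_0(\Omega)$ such that
\begin{multline}\label{eq:transfer}
\E_\phi(f)-\Phi(k^2)\|f\|^2\\
\ge\int_\Omega\big(|\nabla w|^2-k^2w^2\big)\dd+\frac{\kappa^2(1-\kappa^2)}4\int_{U_k}|\nabla w|^2\dd.
\end{multline}
By Lemma \ref{lem:spectrum}, the number $\kappa\in(0,1)$ is determined by $\phi(\kappa^2k^2)=\Phi(k^2)$.

\medskip\noindent\textbf{Step 2: a perturbed local problem.}
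Now let $\phi$ be as in Theorem \ref{thm:general}. By \eqref{eq:scaling} we may assume $\lambda_n(\Omega)=1$. Then $\lambda_1(\Omega)\le1$, so $\rho(\Omega)>\pi/2$ by \eqref{eq:hersch}, and $U_1$ is not empty.

By Lemma \ref{lem:approx}(2) there are $0<\kappa_-<\kappa_+<1$ and $k_0>1$ such that
\begin{equation}\label{eq:window}
\phi(\kappa_-^2k^2)<\Phi(k^2)<\phi(\kappa_+^2k^2)\qquad\text{for }1\le k\le k_0.
\end{equation}
Put $\delta_0=\kappa_-^2(1-\kappa_+^2)/4$. Let $\mu$ be the $n$-th eigenvalue in $L^2(\Omega)$ of the form
\[
\mathcal Q(w)=\int_\Omega|\nabla w|^2\dd+\delta_0\int_{U_1}|\nabla w|^2\dd,\qquad w\in H_0^1(\Omega).
\]

We claim that $\mu>1$. In the span of the first $n$ eigenfunctions of $\mathcal Q$, choose $w\ne0$ orthogonal to the first $n-1$ eigenfunctions of the Dirichlet Laplacian. If $\mu\le1$, then
\[
\|w\|^2\le\int_\Omega|\nabla w|^2\dd\le\mathcal Q(w)\le\|w\|^2.
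\]
Thus $w$ is an eigenfunction of the Laplacian with $\nabla w=0$ in $U_1$. By analyticity $w$ is constant, hence zero, a contradiction.

\medskip\noindent\textbf{Step 3: conclusion.}
Fix $k\in(1,k_0]$ with $k^2\le\mu$, and take $\phi_j$ from Lemma \ref{lem:approx}. For large $j$, the inequalities \eqref{eq:window} at this $k$ hold with $\phi_j,\Phi_j$ in place of $\phi,\Phi$. The corresponding number $\kappa$ in \eqref{eq:transfer} then lies in $(\kappa_-,\kappa_+)$. Since $U_1\subset U_k$ and $\phi_j\le\phi$, we obtain
\[
\E_\phi(f)-\Phi_j(k^2)\|f\|^2\ge\mathcal Q(w)-\mu\|w\|^2.
\]
Every $n$-dimensional subspace of $L^2(\Omega)$ contains some $f\ne0$ whose image $w$ is orthogonal to the first $n-1$ eigenfunctions of $\mathcal Q$. For this $f$ the right-hand side is nonnegative. Therefore $\lambda_n^\phi(\Omega)\ge\Phi_j(k^2)$. Letting $j\to\infty$,
\[
\lambda_n^\phi(\Omega)\ge\Phi(k^2)>\Phi(1).\qedhere
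\]
\end{proof}

\section{Sharpness and consequences}\label{sec:sharp}

\subsection*{Slabs and the universal constant}
The behaviour of long boxes is standard. We give the argument for a general symbol.

\begin{proposition}\label{prop:slabs}
Let $\phi$ be as in Theorem \ref{thm:general}, let $\lambda>0$, and let $\Omega_\ell=(0,\pi/\sqrt\lambda)\times(0,\ell)^{N-1}$. For every $n$, as $\ell\to\infty$,
\[
\lambda_n(\Omega_\ell)\downarrow\lambda,\qquad\lambda^\phi_n(\Omega_\ell)\to\Phi(\lambda).
\]
\end{proposition}

\begin{proof}
The first limit follows by separation of variables. With Proposition \ref{prop:main}, it gives $\lambda_n^\phi(\Omega_\ell)>\Phi(\lambda)$.

Let $F$ be a minimizer for $\lambda_1^\phi(0,\pi/\sqrt\lambda)$. Test \eqref{eq:minmax} with $F(x_1)\chi(x'/\ell)$, where $\chi$ ranges over a fixed $n$-dimensional subspace of $C_0^\infty((0,1)^{N-1})$. Concavity gives $\phi(t+t')\le\phi(t)+\phi(t')-\phi(0)$. So, for $\|\chi\|=1$, the Rayleigh quotient is at most
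\[
\Phi(\lambda)+\int_{\R^{N-1}}\big(\phi(\ell^{-2}|\xi'|^2)-\phi(0)\big)|\hat\chi|^2\,d\xi'.
\]
The integral tends to zero by dominated convergence. The convergence is uniform in $\chi$, because the subspace has finite dimension.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Inequality \eqref{eq:general} is Proposition \ref{prop:main}. A dilation of $\Omega_\ell$ by a factor larger than $1$ makes $\lambda_n$ exactly equal to $\lambda$, and it does not increase $\lambda_n^\phi$. Hence the infimum of $\lambda_n^\phi$ under the constraint $\lambda_n=\lambda$ is $\Phi(\lambda)$. For $\phi(t)=t^s$ we have $\Phi(\lambda)=c_s\lambda^s$, and Theorem \ref{thm:main} follows.

It remains to show that the infimum of $\Phi(\lambda)/\phi(\lambda)$ over all $\phi$ and $\lambda$ is $c_*$. By \eqref{eq:scaling} we may take $\lambda=1$. Consider first $\phi(t)=t/(t+\beta^2)$. In this case $M=1$ and $W$ is a multiple of $\cos\kappa\theta$ in $I$, so \eqref{eq:ode} gives $\beta=\kappa\tan(\pi\kappa/2)$. By Lemma \ref{lem:spectrum},
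\[
\frac{\Phi(1)}{\phi(1)}=\frac{\kappa^2(1+\beta^2)}{\kappa^2+\beta^2}=1-(1-\kappa^2)\sin^2\frac{\pi\kappa}2.
\]
As $\beta$ runs over $(0,\infty)$, $\kappa$ runs over $(0,1)$, so the minimum of this ratio is $c_*$.

Thus $\E_\phi(F)\ge c_*\phi(1)\|F\|^2$ holds on $L^2(I)$ for each $\phi(t)=t/(t+\tau)$. It also holds for $\phi(t)=1$ and $\phi(t)=t$. Both sides are linear in $\phi$, so by \eqref{eq:cbf} it holds for every complete Bernstein function.
\end{proof}

\begin{remark}
Combining \eqref{eq:general} with \eqref{eq:hersch}, we get $\lambda_1^\phi(\Omega)>\lambda_1^\phi(-\rho,\rho)$ for every non-affine complete Bernstein function. In particular, this proves \eqref{eq:BLM} without rearrangements.
\end{remark}

\subsection*{Other comparisons}
Let $\lambda_n^{\log}$ be defined by \eqref{eq:minmax} with $\phi(t)=\log t$. These are the eigenvalues of the logarithmic Laplacian \cite{CW19}.

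\begin{corollary}\label{cor:log}
For every bounded convex open set $\Omega\subset\R^N$, $N\ge2$, and every $n$,
\[
\lambda_n^{\log}(\Omega)\ge\log\lambda_n(\Omega)+\lambda_1^{\log}(0,\pi),
\]
and the additive constant is optimal.
\end{corollary}

\begin{proof}
The function $\log(t+\varepsilon)$ differs by a constant from the complete Bernstein function $\log(1+t/\varepsilon)$. So Propositions \ref{prop:main} and \ref{prop:slabs} apply to it. For $f\in L^2(\Omega)$ with $\|f\|=1$ we have $|\hat f|^2\le|\Omega|$, and hence
\[
0\le\E_{\log(\cdot+\varepsilon)}(f)-\E_{\log}(f)\le\varepsilon+|\Omega|\int_{|\xi|<1}\log\big(1+\varepsilon|\xi|^{-2}\big)\,d\xi.
\]
The right-hand side tends to zero with $\varepsilon$. The same estimate holds on an interval. We can thus pass to the limit in \eqref{eq:general}, and use
\[
\lambda_1^{\log}\big(0,\pi/\sqrt\lambda\,\big)=\log\lambda+\lambda_1^{\log}(0,\pi).
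\]
For optimality, bound $\log t$ from above by $\log(t+\varepsilon)$, apply Proposition \ref{prop:slabs}, and then let $\varepsilon\to0$.
\end{proof}

\subsection*{Minimizing sequences}

\begin{corollary}\label{cor:plane}
Fix $0<s<1$ and $n\ge1$. A sequence $(D_j)$ of bounded convex open sets of unit area in $\R^2$ satisfies $\lambda_{s,n}(D_j)/\lambda_n(D_j)^s\to c_s$ if and only if $\diam(D_j)\to\infty$.
\end{corollary}

\begin{proof}
Suppose that the diameters diverge. Then the minimal widths $d_j$ tend to zero. After a rigid motion, $D_j\subset(0,d_j)\times\R$, and $\overline{D_j}$ contains the segment $[0,d_j]\times\{0\}$. Since the area is $1$, it also contains a point with $|x_2|\ge1/(2d_j)$. By convexity, for each $\varepsilon\in(0,1)$ the set $D_j$ contains a rectangle with sides $(1-\varepsilon)d_j$ and $\varepsilon/(2d_j)$. Moreover $\lambda_n(D_j)\ge\pi^2/d_j^2$. So Proposition \ref{prop:slabs} bounds the upper limit of the ratio by $(1-\varepsilon)^{-2s}c_s$. In view of \eqref{eq:main}, the ratio tends to $c_s$.

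Suppose instead that the diameters are bounded along a subsequence. By Blaschke's theorem, up to translations and a further subsequence, there is a bounded convex open set $D\ni0$ with
\[
(1-\varepsilon_j)D\subset D_j\subset(1+\varepsilon_j)D,\qquad\varepsilon_j\to0.
\]
By monotonicity and scaling, the ratios converge to the ratio of $D$. This is larger than $c_s$ by Theorem \ref{thm:main}.
\end{proof}

\section{Further questions}\label{sec:further}

Theorem \ref{thm:main} says that the quantity
\[
\left(\frac{\lambda_{s,n}(\Omega)}{\lambda_{s,1}(0,1)}\right)^{1/(2s)}
\]
is larger at every $s<1$ than at $s=1$. By analogy with the monotonicity in $p$ of \cite{DP26}, we expect it to decrease on the whole of $(0,1]$. We have not proved this. Two fractional orders would call for a comparison between two systems, whereas our multiplier produces a scalar function.

We also do not know whether \eqref{eq:general} holds for Bernstein functions which are not complete. The representation \eqref{eq:cbf} is what gives a symmetric system with a single negative direction. Both Lemma \ref{lem:series} and \eqref{eq:positive} depend on that property.

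Lastly, it is natural to ask whether slabs remain extremal in the comparison between the fractional $p$-Laplacian and the $p$-Laplacian. Our reduction to a local problem uses resolvents, and does not apply when $p\ne2$.

\begin{thebibliography}{99}

\bibitem{BK04} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

\bibitem{BLM01} R. Ba\~nuelos, R. Lata{\l}a and P. J. M\'endez-Hern\'andez, \emph{A Brascamp--Lieb--Luttinger-type inequality and applications to symmetric stable processes}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2997--3008.

\bibitem{BFT04} G. Barbatis, S. Filippas and A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2169--2196.

\bibitem{CaSi07} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

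\bibitem{CW19} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

\bibitem{CS05} Z.-Q. Chen and R. Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. \textbf{226} (2005), 90--113.

\bibitem{DB04} R. D. DeBlassie, \emph{Higher order PDEs and symmetric stable processes}, Probab. Theory Related Fields \textbf{129} (2004), 495--536.

\bibitem{DP26} F. Della Pietra, \emph{An optimal inequality between nonlinear eigenvalues in convex sets}, arXiv:2610.25162 (2026).

\bibitem{Fr18} R. L. Frank, \emph{Eigenvalue bounds for the fractional Laplacian: a review}, arXiv:1603.09736.

\bibitem{FG16} R. L. Frank and L. Geisinger, \emph{Refined semiclassical asymptotics for fractional powers of the Laplace operator}, J. Reine Angew. Math. \textbf{712} (2016), 1--37.

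\bibitem{H60} J. Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. \textbf{11} (1960), 387--413.

\bibitem{KKMS10} T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki and A. St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}, Proc. Lond. Math. Soc. \textbf{101} (2010), 589--622.

\bibitem{KLS19} M. Kwa\'snicki, R. S. Laugesen and B. A. Siudeja, \emph{P\'olya's conjecture fails for the fractional Laplacian}, J. Spectr. Theory \textbf{9} (2019), 127--135.

\bibitem{KM18} M. Kwa\'snicki and J. Mucha, \emph{Extension technique for complete Bernstein functions of the Laplace operator}, J. Evol. Equ. \textbf{18} (2018), 1341--1379.

\bibitem{KW26} M. Kwa\'snicki and J. Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892 (2026).

\bibitem{MH02} P. J. M\'endez-Hern\'andez, \emph{Brascamp--Lieb--Luttinger inequalities for convex domains of finite inradius}, Duke Math. J. \textbf{113} (2002), 93--131.

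\bibitem{MN14} R. Musina and A. I. Nazarov, \emph{On fractional Laplacians}, Comm. Partial Differential Equations \textbf{39} (2014), 1780--1790.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Pr81} M. H. Protter, \emph{A lower bound for the fundamental frequency of a convex region}, Proc. Amer. Math. Soc. \textbf{81} (1981), 65--70.

\bibitem{Re80} W. T. Reid, \emph{Sturmian Theory for Ordinary Differential Equations}, Springer, 1980.

\bibitem{SSV12} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\end{thebibliography}
\end{document}
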